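\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\e{\mathrm{e}}
\def\one{\mathbf{1}}
\def\ul{\underline}
\def\wt{\widetilde}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\cO{\mathcal{O}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ind}{ind}

\title{Ground states of cooperative elliptic systems without variational structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for a non-variational cooperative elliptic system in $\R^N$, $N\ge2$, to have a ground state. For a single equation it is the condition of Berestycki and Lions. The proof uses the fixed point index, and a quantitative form of Sard's lemma compensates for the lack of compactness. The critical growth exponent for this class of systems turns out to be $\frac N{N-2}$.
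\end{abstract}

\section{Introduction and statement of results}\label{sec:intro}

Our subject is the system
\begin{equation}\label{system}
\begin{cases}
-d_i\Delta u_i=f_i(u)\quad\text{in }\R^N,\qquad i=1,\ldots,\ell,\\
u\in C^2(\R^N,D),\quad u\not\equiv0,\quad u(x)\to0\text{ as }|x|\to\infty,
\end{cases}
\end{equation}
where $N\ge2$, $d_i>0$, $D$ is either the orthant $[0,\infty)^\ell$ or a box $[0,b]:=\prod_i[0,b_i]$ with all $b_i>0$, and $f$ is of class $C^1$ near $D$. Its solutions are called ground states, or pulses. In population dynamics and chemical kinetics they describe localized disturbances of the rest state $0$ which neither die out nor spread. We do not suppose that $f$ has a potential of any kind.

In $\R^\ell$, inequalities, maxima $y\vee z$, minima $y\wedge z$ and positive parts are taken componentwise. We write $y\ll z$ if $y_i<z_i$ for all $i$, $|z|:=\sum_i|z_i|$ and $\one:=(1,\ldots,1)$. The largest real part of an eigenvalue of a matrix $A$ is denoted by $\lambda(A)$, and
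\[
Z:=\{\theta\in D\smallsetminus\{0\}: f(\theta)=0,\ \lambda(f'(\theta))\le0\}.
\]
Our hypotheses are the following.
\begin{itemize}
\item[$(f_1)$] The system is cooperative: $\partial_jf_i\ge0$ in $D$ for $j\ne i$.
\item[$(f_2)$] $f(0)=0$ and $\lambda(f'(0))<0$.
\item[$(f_3)$] Either (a) $D=[0,b]$ and $f(b)\le0$, or (b) $D=[0,\infty)^\ell$ and
\begin{itemize}
\item[--] $f_i(z)\ge-C_0z_i$ for some $C_0>0$ and all $i$;
\item[--] as $|z|\to\infty$, $f_i(z)^+=o(|z|^{N/(N-2)})$ if $N\ge3$, and $f_i(z)^+=O(\e^{\eps|z|})$ for each $\eps>0$ if $N=2$;
\item[--] each nonempty proper subset $I$ of $\{1,\ldots,\ell\}$ contains an $i$ such that $f_i(z)\to\infty$ whenever $z_j\to\infty$ for all $j\notin I$ and $z_j$ stays bounded for all $j\in I$.
\end{itemize}
\item[$(f_4)$] For each $\theta\in Z$, the matrix $f'(\theta)$ is irreducible and $f$ is of class $C^4$ near $\theta$.
\end{itemize}
The zeros of $f$ other than $0$ may be degenerate, and there may be infinitely many of them.

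For $\ell=1$, $f'(0)<0$ and subcritical growth, Berestycki and Lions \cite{bl} proved that a ground state exists if and only if $\int_0^zf>0$ for some $z>0$; see \cite{bgk} for $N=2$ and \cite{blp} for a shooting approach. Brezis and Lieb \cite{brl} extended this to gradient systems. Hamiltonian systems are treated in \cite{dfy}, a system of FitzHugh--Nagumo type in \cite{rs}, and the symmetry of ground states of cooperative systems in \cite{bs}. For cooperative systems with no functional, the existence criteria known to us concern $N=1$ and two stable states. Kan-on \cite{k2} constructed pulses for two competing species. Marion and Volpert \cite{mv1,mv2} used the Leray--Schauder degree on monotone solutions to show, for several classes of systems, that a pulse exists exactly when the travelling front has positive speed; see also \cite{rmv,vv}. We know of no such criterion for $N\ge2$, even for two competing species.

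We shall show that the right substitute for the integral condition is
\begin{itemize}
\item[$(S)$] there is $v\in C_c(\R,D)$, $v\not\equiv0$, such that $-d_iv_i''\le f_i(v)$ in the sense of distributions for all $i$.
\end{itemize}
For $\ell=1$ an elementary energy argument shows that the two conditions are equivalent.

\begin{theorem}\label{main}
Let $N\ge2$ and assume $(f_1)$--$(f_4)$. Then \eqref{system} has a solution if and only if $(S)$ holds. In that case it has a radial nonincreasing solution.
\end{theorem}

For bistable systems $(f_4)$ is not needed, and $(S)$ can be read off from the travelling front. Conditions for the existence of this front are given in \cite[Chapter 3]{vvv}.

\begin{theorem}\label{bistable}
Let $N\ge2$, $D=[0,b]$, and assume $(f_1)$, $(f_2)$, $Z=\{b\}$ and $\lambda(f'(b))<0$. Suppose $c_*\in\R$ and $\Phi\in C^2(\R,D)$ satisfy
\[
d_i\Phi_i''+c_*\Phi_i'+f_i(\Phi)=0,\qquad\Phi'\le0,\qquad\Phi(-\infty)=b,\quad\Phi(\infty)=0.
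\]
Then \eqref{system} has a solution if and only if $c_*>0$.
\end{theorem}

This applies to the Lotka--Volterra system with strong competition. If the densities of the species are $u_1$ and $1-u_2$, then
\[
f(u)=\big(u_1(1-u_1-k_1(1-u_2)),\ k_0(1-u_2)(k_2u_1-u_2)\big),\qquad k_0>0,\ \ k_1,k_2>1,
\]
$b=(1,1)$, and the front exists by \cite{k1}.

The exponent $\frac N{N-2}$ in $(f_3)$ is smaller than the exponent $\frac{N+2}{N-2}$ of \cite{bl,brl}. This is unavoidable: Theorem \ref{sharp} below shows that it cannot be replaced by any larger number.

To prove existence we deform \eqref{system} to a problem without solutions, by means of a compactly supported obstacle, and compare fixed point indices. Along the deformation, the radius $R$ at which a solution becomes small might tend to infinity. The limit profile is then a standing front. For $N=1$ such fronts do destroy Theorem \ref{main}, already when $\ell=1$; see \cite[Section 6]{bl}. So we have to exploit the small term $\frac{N-1}ru'$ of the radial equation, and no energy identity is available for this. We do not bound $R$. We show instead that $R$ omits some large values, and this suffices for the index to be defined.

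Section \ref{sec:sub} deals with subsolutions and the necessity of $(S)$. The omitted values of $R$ are found in Section \ref{sec:gap}. Theorems \ref{main} and \ref{bistable} are proved in Section \ref{sec:proof}, and Section \ref{sec:sharp} contains the counterexample. A sup-norm bound, needed only in case (b), is deferred to Appendix \ref{sec:app}.

\section{Subsolutions with compact support}\label{sec:sub}

We recall some facts from Perron--Frobenius theory \cite{bp}. Let $A$ have nonnegative off-diagonal entries. Then $\lambda(A)$ is an eigenvalue with nonnegative left and right eigenvectors. If $A$ is irreducible (this is automatic for $\ell=1$), these vectors are $\gg0$, $\lambda(A)$ is algebraically simple, and the other eigenvalues have smaller real part. Moreover, $\lambda(A)<0$ if and only if $A\phi\ll0$ for some $\phi\gg0$, and $\lambda(A)>0$ if and only if $A\phi\ge\eps\phi$ for some $\eps>0$ and some nonzero $\phi\ge0$.

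It follows that our hypotheses are preserved when $f_i$ is divided by $d_i$. So we take $d_i=1$ from now on. Conditions $(f_1)$--$(f_3)$ are in force in Sections \ref{sec:sub}--\ref{sec:proof}.

Fix $\phi_0\gg0$ and $\delta>0$ such that $z\in D$ and $f'(z)\phi_0\ll0$ whenever $z\ge0$ and $|z|\le2\delta$. If $y,z\in D$, $|y|,|z|\le2\delta$ and $\eta>0$, then integration along the segment from $y$ to $z$ gives
\begin{equation}\label{near0}
z-y\le\eta\phi_0\ \text{ and }\ z_i-y_i=\eta\phi_{0,i}\quad\Longrightarrow\quad f_i(z)<f_i(y).
\end{equation}
Taking $y=0$ we obtain
\begin{equation}\label{nozero}
z\in D,\quad|z|\le2\delta,\quad f(z)\ge0\quad\Longrightarrow\quad z=0.
\end{equation}

Given a box $Q=[0,b]\subset D$, choose $K\ge1$ so that $K+\partial_if_i\ge1$ in $Q$ for all $i$. Then $g(z):=f(z)+Kz$ is order preserving in $Q$ and $g(z)\ge z$. For $w\in C(\R^n,Q)$ put
\[
Tw:=(-\Delta+K)^{-1}g(w)=G*g(w).
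\]
The kernel $G$ is positive, radial and decreasing, $\int G=1/K$ and $\nabla G\in L^1$. If $w$ depends only on $x_1$, then $Tw$ may be computed in dimension one. If $w\le z\in Q$, then $Tw\le z+f(z)/K$. In case (a) we always take $Q=D$, so $Tw$ has values in $Q$. In case (b) the same bound allows us, in this section, to take $Q$ and $K$ so large that the functions under consideration and their images under $T$ have values in $Q$.

A \emph{subsolution} is a bounded $w\in C(\R^n,D)$ with $-\Delta w\le f(w)$ in the sense of distributions. It satisfies $w\le Tw$. For a \emph{supersolution} both inequalities are reversed. The next lemma is a version of the sliding method \cite{bn}.

\begin{lemma}\label{slide}
Let $v\in C_c(\R^n,D)$, $v\not\equiv0$, be a subsolution.
\begin{itemize}
\item[$(i)$] If $v_i\not\equiv0$, then $(Tv)_i>v_i$ in $\R^n$.
\item[$(ii)$] If $u$ is a supersolution and $u\ge v$, then $\inf_{\R^n}|u|>0$.
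\end{itemize}
\end{lemma}

\begin{proof}
$(i)$: We have $(Tv)_i-v_i=G*m_i$, where $m_i:=\Delta v_i+f_i(v)$ is a nonnegative measure. Since $(Tv)_i\ge G*v_i>0$ and $v_i$ has compact support, $m_i\ne0$.

$(ii)$: By $(i)$ and uniform continuity, there is $\eps>0$ such that $Tv\ge v(\cdot-a)$ for $|a|\le\eps$. Hence $u\ge Tu\ge Tv\ge v(\cdot-a)$. By iteration, $u$ lies above every translate of $v$.
\end{proof}

\begin{lemma}\label{sub}
If $(S)$ holds, there is a subsolution $\ul u\in C_c(\R^N,D)$, $\ul u\not\equiv0$. In case (a) it can be chosen so that $\ul u\ll b$.
\end{lemma}

\begin{proof}
Let $v$ be as in $(S)$. By Lemma \ref{slide}$(i)$ there is $\eta>0$ such that $(Tv)_i\ge v_i+2\eta$ on $\supp v_i$ for all $i$. Put $V(x):=v(|x|-a)$. As $a\to\infty$, dominated convergence shows that $TV(x)-Tv(|x|-a)\to0$ uniformly on $\supp V$. So for large $a$ the compactly supported function $\ul u:=(TV-\eta\one)^+$ satisfies $\ul u\ge V$. By Kato's inequality, $-\Delta\ul u+K\ul u\le g(V)\le g(\ul u)$.
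\end{proof}

\begin{proposition}\label{necessary}
If \eqref{system} has a solution, then $(S)$ holds.
\end{proposition}

\begin{proof}
Let $u$ be a solution and $w_i(x_1):=\max_{x'\in\R^{N-1}}u_i(x_1,x')$. Then $w$ is continuous, $w(\pm\infty)=0$ and $u=Tu\le Tw$. If $w_i\not\equiv0$, then $g_i(u)\not\equiv g_i(w)$, because $u\to0$ as $|x'|\to\infty$. In this case $u_i<(Tw)_i$ in $\R^N$, and so $w_i<(Tw)_i$ in $\R$.

Choose $L$ such that $w\not\equiv0$ in $[-L,L]$ and $|w|\le\delta$ elsewhere. For small $\eta>0$ the compactly supported function $v:=(Tw-\eta\phi_0)^+$ satisfies $v\ge w$ in $[-L,L]$. Elsewhere $v\ge(w-\eta\phi_0)^+$. For $|z|\le\delta$ the matrix $g'(z)$ has nonnegative entries and $g'(z)\phi_0\le K\phi_0$. Hence $g(v)\ge g(w)-K\eta\phi_0$ on all of $\R$, and Kato's inequality gives
\[
-v_i''+Kv_i\le1_{\{v_i>0\}}\big(g_i(w)-K\eta\phi_{0,i}\big)\le g_i(v).\qedhere
\]
\end{proof}

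\section{Decreasing solutions outside a ball}\label{sec:gap}

Fix a box $Q=[0,b]\subset D$ and $R_0>0$, and put $\nu:=N-1$. Let $\cE$ be the set of all $u\in C^2((R_0,\infty),Q)$ such that
\begin{equation}\label{ode}
u''+\frac\nu ru'+f(u)=0,\qquad u'\ll0,\qquad u(\infty)=0.
\end{equation}
If $|u|$ takes the value $\delta$, we define $R(u)$ by $|u(R(u))|=\delta$. The aim of this section is to prove

\begin{proposition}\label{gap}
If $(f_4)$ holds, there are arbitrarily large numbers which are not of the form $R(u)$, $u\in\cE$.
\end{proposition}

The letters $c,C$ denote positive constants which depend only on $f,N,Q,R_0$ and $\delta$. By \eqref{nozero}, the set $Z_Q:=Z\cap Q$ is compact and $|\theta|>2\delta$ for $\theta\in Z_Q$. For $u\in\cE$ we write
\[
\xi:=-u',\qquad q:=\sum_i\xi_i,\qquad\zeta:=r^{\nu/2}\xi,\qquad\omega:=\max_i\Big|\frac{\xi_i'}{\xi_i}-\frac{q'}q\Big|.
\]
Then $\int_{R_0}^\infty q\le|b|$ and
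\begin{equation}\label{lin}
\zeta''+B(r)\zeta=0,\qquad B(r):=f'(u(r))-\frac{\nu(\nu+2)}{4r^2}\,\mathrm{Id}.
\end{equation}
If a scalar function satisfies $y\ge0$ and $y''\le\alpha^2y$ in $[r-t,r+t]$, then comparison for its even part about $r$ gives
\begin{equation}\label{cosh}
y(r+t)+y(r-t)\le2y(r)\cosh\alpha t.
\end{equation}
In particular, on an open interval such a function is either positive or identically zero.

The first lemma does not require $(f_4)$.

\begin{lemma}\label{limit}
Let $u_n\in\cE$, $r_n\to\infty$ and $|u_n(r_n)|\ge\delta$. Then a subsequence of $u_n(r_n+\cdot)$ converges in $C^2_{loc}(\R)$ to a nonincreasing solution $U$ of $U''+f(U)=0$, and $U(-\infty)\in Z_Q$.
\end{lemma}

\begin{proof}
The convergence follows from \eqref{ode}, and $\theta:=U(-\infty)$ is a zero of $f$ with $|\theta|\ge\delta$. Suppose $\lambda(f'(\theta))>0$. Decreasing slightly the diagonal entries and the positive off-diagonal entries of $f'(\theta)$, we get a matrix $A$ with nonnegative off-diagonal entries such that $\lambda(A)>0$ and $A\le f'(z)$ entrywise for $z\in Q$ near $\theta$. Let $\phi^*\ge0$ be a left eigenvector for $\lambda(A)$. By \eqref{lin}, the positive functions $y_n:=\phi^*\cdot\zeta_n$ satisfy $y_n''+\frac12\lambda(A)y_n\le0$ on intervals whose lengths tend to infinity. This contradicts Sturm's comparison theorem.
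\end{proof}

If $Z_Q=\emptyset$, Proposition \ref{gap} follows at once. For the rest of the section we assume $Z_Q\ne\emptyset$ and $(f_4)$. We show next that the direction of $u'$ has bounded variation.

\begin{lemma}\label{direction}
There is $R_1$ such that the following hold for all $u\in\cE$ with $R:=R(u)\ge R_1$.
\begin{itemize}
\item[$(i)$] $q\le C\xi_i$ for all $i$, and $|\xi'|+|f(u)|\le Cq$, in $[R_1,R]$.
\item[$(ii)$] For each $\eps>0$ there are $c_\eps,R_\eps>0$, independent of $u$, such that $q(r)\ge c_\eps$ if $R_\eps\le r\le R$ and $\dist(u(r),Z_Q)\ge\eps$.
\item[$(iii)$] $\int_{R_1}^R\omega\le C$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$: Let $u_n,r_n,U$ be as in Lemma \ref{limit}. By \eqref{lin}, and \eqref{cosh} applied to $|\zeta_n|$, a subsequence of $\zeta_n(r_n+\cdot)/|\zeta_n(r_n)|$ converges in $C^1_{loc}(\R)$ to a solution $\bar\zeta\ge0$ of $\bar\zeta''+f'(U)\bar\zeta=0$ with $|\bar\zeta(0)|=1$. Each $\bar\zeta_i$ is positive or identically zero. If $\bar\zeta_i\equiv0$ and $\bar\zeta_j>0$, then $\partial_jf_i(U)\equiv0$. As $f'(U(-\infty))$ is irreducible, it follows that $\bar\zeta\gg0$. So $q/\xi_i$ and $|\xi'|/q$ cannot tend to infinity along such a sequence. Since $f(u)=\xi'+\frac\nu r\xi$, this proves $(i)$.

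$(ii)$: Otherwise Lemma \ref{limit} gives $U$ with $U'(0)=0$ and $U(0)\notin Z_Q$. By \eqref{cosh} applied to $|U'|$, $U$ is constant. This contradicts $U(-\infty)\in Z_Q$.

$(iii)$: We may assume $\ell\ge2$. Let $W$ be a small compact neighbourhood of $Z_Q$ in $Q$. For $z\in W$ the matrix $A=f'(z)$ is irreducible. Let $\phi,\phi^*\gg0$ be right and left eigenvectors for $\lambda=\lambda(A)$ with $|\phi|=\phi^*\cdot\phi=1$, and put
\[
\Pi w:=w-(\phi^*\cdot w)\phi,\qquad\alpha:=\sqrt{\max\{-\lambda,0\}}.
\]
There is $\gamma_0>0$ such that the other eigenvalues of $A$ have real part at most $\lambda-\gamma_0$. Shrinking $W$, we may assume $\lambda\le\gamma_0/2$. On the range of $\Pi$ the eigenvalues of $-A$ then have real part at least $\alpha^2+\gamma_0/2$. Let $\Gamma$ be the principal square root of $-A$ on this space. Since $\operatorname{Re}\sqrt w\ge\sqrt{\operatorname{Re}w}$, there is $\kappa>0$ such that, uniformly for $z\in W$,
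\begin{equation}\label{semigroup}
\|\Gamma\|+\|\Gamma^{-1}\|\le C,\qquad\|\e^{-t\Gamma}\|\le C\e^{-(\alpha+2\kappa)t}\quad\text{for }t\ge0.
\end{equation}

Fix a small $\eps\in(0,\delta/2)$, and enlarge $R_1$ as needed below. By $(ii)$, the set of $r\in[R_1,R]$ with $\dist(u(r),Z_Q)\ge\eps$ has measure at most $|b|/c_\eps$, and $\omega\le C$ by $(i)$. It remains to consider $r\in[R_1,R]$ with $\dist(u(r),Z_Q)<\eps$.

For such $r$ take $A:=f'(u(r))$ and $E:=B-A$. Let $L$ be the largest number in $(0,r/2]$ such that $|u(r+t)-u(r)|\le\eps$ for $|t|\le L$. For these $t$ the estimates in $(i)$ hold at $r+t$, and
\begin{equation}\label{E}
\|E(r+t)\|\le Cr^{-2}+C\Big|\int_r^{r+t}q\Big|.
\end{equation}
If $\eps$ is small and $R_1$ is large, $y:=\phi^*\cdot\zeta$ therefore satisfies $y''\le(\alpha+\kappa)^2y$ in $[r-L,r+L]$. By \eqref{cosh} and $(i)$,
\[
|\zeta(r+t)|+|\zeta'(r+t)|\le C|\zeta(r)|\,\e^{(\alpha+\kappa)|t|},\qquad|t|\le L.
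\]
The functions $w_\pm:=\Pi\zeta'\pm\Gamma\Pi\zeta$ solve $w_\pm'=\pm\Gamma w_\pm-\Pi E\zeta$. We apply the variation of constants formula to $w_\pm$ between $r\pm L$ and $r$. By \eqref{semigroup},
\[
\frac{|\Pi\zeta(r)|+|\Pi\zeta'(r)|}{|\zeta(r)|}\le C\e^{-\kappa L}+C\int_{-L}^L\e^{-\kappa|t|}\|E(r+t)\|\,dt.
\]
Since $\zeta=y\phi+\Pi\zeta$, the left-hand side bounds each difference $\zeta_i'/\zeta_i-\zeta_j'/\zeta_j=\xi_i'/\xi_i-\xi_j'/\xi_j$ up to a constant factor, by $(i)$. It also bounds $\omega(r)$, because $q'/q$ is a convex combination of the $\xi_j'/\xi_j$. Finally, either $L=r/2$ or $\int_{r-L}^{r+L}q\ge\eps$. In both cases \eqref{E} leads to
\[
\omega(r)\le Cr^{-2}+C\int_{R_0}^\infty\e^{-\kappa|s-r|}q(s)\,ds.
\]
Integration in $r$ completes the proof.
\end{proof}

From now on $H$ is a large number and
\[
h:=H^{7/10}.
\]
Constants do not depend on $H$. The following lemma takes the place of an energy identity. It says that $u$ cannot be too flat at a level which another solution reaches farther out.

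\begin{lemma}\label{steep}
There is $c_0>0$ with the following property for all large $H$. If $u,\wt u\in\cE$, $R:=R(u)\in[H,2H]$, $\rho\in[R-h,R]$ and $u(\rho)\le\wt u(R+h)$, then
\[
|u'(\rho)|^2\ge c_0\,hH^{-2}.
\]
\end{lemma}

\begin{proof}
Suppose $q(\rho)^2<c_0hH^{-2}$. We shall reparametrize $u$ to obtain a subsolution which starts with zero slope, and then slide it under $\wt u$.

By Lemma \ref{direction}$(i),(ii)$, $q\ge c$ in $[R-1,R]$. In particular $\rho<R-1$. For $s\in[\rho,R]$ put
\[
k(s):=\exp\Big(-2\int_s^R\omega\Big),\qquad Y(s):=\frac{q(s)^2}{k(s)}.
\]
By Lemma \ref{direction}$(iii)$, $c\le k\le1$. Let $\beta_0:=c_1hH^{-2}$, where the small constant $c_1$ is fixed below, and take $c_0$ so small in terms of $c_1$ that $Y(\rho)<\beta_0$. Let $\chi$ be a smooth function with $0\le\chi\le1$, $|\chi'|\le3$, $\chi=1$ for $s\le R-1$ and $\chi=0$ for $s\ge R-\frac12$. For $\beta\in[\beta_0,2\beta_0]$ let $\rho_\beta$ be the largest $s\in(\rho,R-1)$ with $Y(s)=\beta$, and put $\mu:=\beta\chi/Y$, extended by $0$ for $s\ge R$. Then $\mu(\rho_\beta)=1$ and $\mu<1$ in $(\rho_\beta,\infty)$. Moreover,
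\[
L_\beta:=\int_{\rho_\beta}^R\frac{ds}{\sqrt{1-\mu}}\le2+C\int_\rho^{R-1}\frac{q\,1_{\{Y>\beta\}}}{\sqrt{Y-\beta}}\,ds.
\]
By Fubini's theorem, the mean of the right-hand side over $\beta\in[\beta_0,2\beta_0]$ is at most $2+C\beta_0^{-1/2}=O(H^{13/20})=o(h)$. So we can fix $\beta$ with $L_\beta\le h/4$.

Let $r_*:=R+h/2-L_\beta$. Define $\sigma:[r_*,\infty)\to[\rho_\beta,\infty)$ as the inverse of $s\mapsto r_*+\int_{\rho_\beta}^s(1-\mu)^{-1/2}$. Then
\[
\sigma'=\sqrt{1-\mu(\sigma)},\quad\sigma''=-\tfrac12\mu'(\sigma),\quad\sigma'(r_*)=0,\quad\sigma(R+\tfrac h2)=R,\quad r-\sigma(r)\ge\tfrac h4.
\]
Set $V:=u\circ\sigma$. For $\tau\ge0$, with $\xi,q,\mu,\chi,Y$ evaluated at $\sigma(r)$, equation \eqref{ode} gives
\begin{align*}
V_i''+\frac\nu{r+\tau}V_i'+f_i(V)&=\xi_i\Big(\mu\frac{\xi_i'}{\xi_i}+\frac{\mu'}2+\frac\nu\sigma-\frac{\nu\sigma'}{r+\tau}\Big)\\
&\ge\xi_i\Big(\frac{\beta\chi'}{2Y}+\frac\nu\sigma-\frac\nu r\Big),
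\end{align*}
because $\frac12\mu'=\frac{\beta\chi'}{2Y}+\mu\big(\omega-\frac{q'}q\big)$. Where $\chi'\ne0$ we have $Y\ge c$ and $\frac\nu\sigma-\frac\nu r\ge\frac h{36H^2}$. So the last expression is positive for all $r\ge r_*$ if $c_1$ is small. Hence $V_\tau:=V(\cdot-\tau)$ has the following property:
\begin{equation}\label{touch}
f_i(V_\tau)>f_i(\wt u)\quad\text{at each local maximum of }V_{\tau,i}-\wt u_i\text{ in }(r_*+\tau,\infty).
\end{equation}

Let $J_\tau:=[r_*+\tau,R+h/2+\tau]$. In $J_0$ we have $V\le u(\rho)\le\wt u(R+h)\ll\wt u$. Since $\wt u(\infty)=0$, there is $\tau>0$ such that $V_\tau\le\wt u$ in $J_\tau$, with equality in some component at some $\bar r\in J_\tau$.

To the right of $J_\tau$ we have $|V_\tau|\le\delta$, and we claim that $V_\tau\le\wt u$ there too. Otherwise $(V_{\tau,i}-\wt u_i)/\phi_{0,i}$ has a positive maximum $\eta$ with respect to $i$ and $r$. At the maximum point, \eqref{near0} and $(f_1)$ give $f_i(V_\tau)<f_i(V_\tau\wedge\wt u)\le f_i(\wt u)$, contrary to \eqref{touch}.

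Thus $V_\tau\le\wt u$ in $[r_*+\tau,\infty)$. Since $V'(r_*)=0$ and $\wt u'\ll0$, we have $\bar r>r_*+\tau$. Now \eqref{touch} contradicts $(f_1)$ at $\bar r$.
\end{proof}

Near $Z_Q$, one combination of the $f_i$ depends on a single variable.

\begin{lemma}\label{chart}
For each $\theta\in Z_Q$ there are a bounded neighbourhood $W_\theta$ of $\theta$ in $\R^\ell$, a vector $\phi^*\gg0$, a $C^4$-function $\gamma$ on an interval and a $C^1$-map $p:W_\theta\to\R^\ell$, both bounded together with their derivatives, such that for $z,\wt z\in W_\theta$
\begin{itemize}
\item[$(i)$] $p(z)\ge\frac12\phi^*$ and $p(z)\cdot f(z)=\gamma(\phi^*\cdot z)$;
\item[$(ii)$] if $\phi^*\cdot z\le\phi^*\cdot\wt z$, then $z\le\wt z+C\big(|f(z)|+|f(\wt z)|\big)\one$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\phi,\phi^*,\Pi$ be associated with $A:=f'(\theta)$ as above. Since $\lambda(A)\le0$, $A$ is invertible on the range of $\Pi$. Hence $z\mapsto(s,y):=(\phi^*\cdot z,\Pi f(z))$ is a $C^4$-diffeomorphism from a neighbourhood $W_\theta$ of $\theta$ onto the product of an interval and a ball centred at $y=0$. Call its inverse $X$. Put $F:=\phi^*\cdot(f\circ X)$, $\gamma(s):=F(s,0)$ and
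\[
p(z)\cdot w:=\phi^*\cdot w-\int_0^1\partial_yF(s,ty)\,\Pi w\,dt.
\]
Then $p(z)\cdot f(z)=\gamma(s)$. At the point corresponding to $\theta$ we have $\partial_sX=\phi$ and $\partial_yF=\lambda(A)\,\phi^*\cdot\partial_yX=0$. So after shrinking the interval and the ball, $p\ge\frac12\phi^*$ and $\partial_sX\gg0$. As $|z-X(s,0)|\le C|f(z)|$, also $(ii)$ follows.
\end{proof}

We shall see that each $u\in\cE$ with large $R(u)$ produces a near-zero of $\gamma$. Between two of many near-zeros the integral of $|\gamma|$ must be very small. This is the one-dimensional case of Yomdin's approach to Sard's lemma \cite{y}.

\begin{proof}[Proof of Proposition \ref{gap}]
Suppose every large number is of the form $R(u)$. Choose finitely many of the sets $W_\theta$, which we call charts, and $\eps\in(0,\delta/4)$ so that each ball of radius $3\eps$ centred in $Z_Q$ lies in a chart. While $u\in\cE$ stays in a chart, the function $P:=p(u)\cdot\xi$ satisfies $cq\le P\le Cq$. By \eqref{ode} and Lemma \ref{chart}$(i)$,
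\begin{equation}\label{P}
P'=\gamma(\phi^*\cdot u)-\frac\nu rP+O(q^2).
\end{equation}

\emph{Step 1: a flat point.} Let $R=R(u)\in[H,2H]$. As $\int q\le|b|$, there is an interval $J\subset[R-h,R]$ of length $ch$ with $\int_Jq\le\eps$. Its middle third contains a point $r_1$ with $q(r_1)\le C/h$. By Lemma \ref{direction}$(ii)$, $\dist(u(r_1),Z_Q)<\eps$ for large $H$. So the $\eps$-neighbourhood of $u(J)$ lies in a chart, and $|u|\ge3\delta/2$ in $J$. If the constant $C'$ is large, $P(r)+C'(r-r_1)^2/h^3$ attains its minimum over $J$ at an interior point $\rho$. There $P\le C/h$ and $|P'|\le C/h^2$. With $s:=\phi^*\cdot u(\rho)$, \eqref{P} gives
\begin{equation}\label{flat}
q(\rho)\le Ch^{-1},\qquad|\gamma(s)|\le Ch^{-2}.
\end{equation}

\emph{Step 2: choice of two solutions.} We apply Step 1 to solutions with radii $H+2jh$, $0\le j\le H/(2h)$. At least $cH^{3/10}$ of them use the same chart. So four of these have their numbers $s$ in an interval of length $CH^{-3/10}$. On this interval $\gamma$ differs from a cubic polynomial by at most $CH^{-6/5}$. The polynomial is monotone between some two consecutive ones of the four numbers. By \eqref{flat}, $|\gamma|\le CH^{-6/5}$ between these two. We denote the corresponding objects by $u,R,\rho,s$ and $\wt u,\wt R,\wt\rho,\wt s$, where $R<\wt R$. Then
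\begin{equation}\label{sard}
\wt\rho\ge R+h,\qquad|s-\wt s|\le CH^{-3/10},\qquad\Big|\int_{\wt s}^s|\gamma|\Big|\le CH^{-3/2}\le Ch^{-2}.
\end{equation}

\emph{Step 3: $u$ is flat below $\wt u(\wt\rho)$.} If $s\le\wt s$, put $\rho':=\rho$. Otherwise define $\rho'>\rho$ by $\phi^*\cdot u(\rho')=\wt s$. Then $\int_\rho^{\rho'}q=o(1)$, so $u$ stays in the chart on $[\rho,\rho']$ and $\rho'<R$. By \eqref{P},
\[
(P^2)'\le C(\phi^*\cdot\xi)\big(|\gamma(\phi^*\cdot u)|+P^2\big).
\]
Gronwall's lemma, \eqref{flat} and \eqref{sard} give $q(\rho')\le C/h$. Now Lemmas \ref{direction}$(i)$ and \ref{chart}$(ii)$ show that $u(\rho')\le\wt u(\wt\rho)+(C/h)\one$.

Define $\rho''$ by $\int_{\rho'}^{\rho''}q=C''/h$, where $C''$ is a large constant. For large $H$ we have $\rho''<R$, and Lemma \ref{direction}$(i)$ gives
\[
u(\rho'')\le\wt u(\wt\rho)\le\wt u(R+h),\qquad q(\rho'')\le C/h.
\]
By Lemma \ref{steep}, $c_0hH^{-2}\le Ch^{-2}$, that is, $H^{21/10}\le CH^2$. This is false for large $H$.
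\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{bistable}}\label{sec:proof}

Assume $(S)$ and let $\ul u$ be given by Lemma \ref{sub}. Fix $R_0>0$ and a radial nonincreasing $\psi\in C_c(B_{R_0},D)$ with $\psi\ge\ul u$ and $\psi(0)\gg0$. Let $Q=[0,b]$ be a box containing $\psi(0)$, with $Q=D$ in case (a), and let $K,T$ be as in Section \ref{sec:sub}. We denote by $\cK$ the set of radial nonincreasing functions in $C(\R^N,Q)$, and we put
\[
\Sigma:=\{(t,u)\in[0,1]\times\cK:\ u=T(u\vee t\psi),\ u(\infty)=0\}.
\]
If $(t,u)\in\Sigma$, then $-\Delta u=g(u\vee t\psi)-Ku\ge f(u)$, with equality outside $B_{R_0}$. By Lemma \ref{slide}$(ii)$,
\begin{equation}\label{notabove}
u\not\ge\ul u\qquad\text{for all }(t,u)\in\Sigma.
\end{equation}
Since $T(u\vee\psi)\ge T\ul u\ge\ul u$, no element of $\Sigma$ has $t=1$. If $(t,u)\in\Sigma$ and $t>0$, then $u\ge G*(t\psi)\gg0$. So no $u_i$ is constant in $(R_0,\infty)$, and \eqref{lin}, \eqref{cosh} show that $u'\ll0$ there. Thus the profile of $u$ belongs to $\cE$.

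\begin{lemma}\label{bound}
In case (b) there is $M$, independent of $Q$ and $K$, such that $|u(0)|<M$ for all $(t,u)\in\Sigma$.
\end{lemma}

The proof is given in Appendix \ref{sec:app}. In case (b) we may assume $M>|\psi(0)|+\delta$, and we now fix $b:=(M+1)\one$. In case (a) we put $M:=|b|+1$.

\begin{proposition}\label{index}
Suppose there is $R_*>R_0$ such that $|u(R_*)|\ne\delta$ for all $(t,u)\in\Sigma$ with $t>0$. Then \eqref{system} has a solution in $\cK$.
\end{proposition}

\begin{proof}
The set $\cK$ is closed and convex in the Banach space of continuous functions with norm $\sup_x|u(x)|/(1+|x|)$. Convergence in $\cK$ is locally uniform convergence. Let
\[
F_t(u):=T(u\vee t\psi)\wedge b.
\]
Convolution with $G$ preserves the class of radial nonincreasing functions, and the $F_t(u)$ are uniformly Lipschitz. So $F:[0,1]\times\cK\to\cK$ is continuous and compact. We use the fixed point index $\ind$ relative to $\cK$, with its normalization, excision and homotopy properties \cite[Section 11]{a}. The set
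\[
\cO:=\{u\in\cK:|u(0)|<M,\ |u(R_*)|<\delta\}
\]
is open in $\cK$. Let $u\in\overline\cO$ and $u=F_t(u)$. By the choice of $b$, the minimum with $b$ has no effect, so $u=T(u\vee t\psi)$. Letting $|x|\to\infty$ we get $f(u(\infty))=0$, and $u(\infty)=0$ by \eqref{nozero}. Hence $(t,u)\in\Sigma$.

Suppose \eqref{system} has no solution in $\cK$. Then $0$ is the only fixed point of $F_0$ in $\overline\cO$. By the hypothesis and the choice of $M$, no $F_t$ has a fixed point on $\partial\cO$. Moreover, $F_1$ has none in $\cO$. With $\cO':=\{u\in\cK:|u(0)|<\delta\}$ we obtain
\[
\ind(F_0,\cO')=\ind(F_0,\cO)=\ind(F_1,\cO)=0.
\]
On the other hand, let $u=\tau F_0(u)$ with $\tau\in[0,1]$ and $|u(0)|\le\delta$. Then $u(0)\le g(u(0))/K$, that is, $f(u(0))\ge0$. So $u=0$ by \eqref{nozero}. Therefore $\ind(F_0,\cO')=\ind(0,\cO')=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
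Condition $(S)$ is necessary by Proposition \ref{necessary}. If it holds, Proposition \ref{gap} provides the number $R_*$ required in Proposition \ref{index}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bistable}]
We first show that \eqref{system} is solvable if and only if $(S)$ holds. Necessity is Proposition \ref{necessary}. Assume $(S)$, and suppose $(t_n,u_n)\in\Sigma$, $t_n>0$ and $R(u_n)\to\infty$. Lemma \ref{limit} with $r_n=R(u_n)$ gives $U(-\infty)=b$. Hence $u_n(R_0)\to b$. Since $\ul u\ll b$, this contradicts \eqref{notabove}. So Proposition \ref{index} applies with any large $R_*$.

It remains to show that $(S)$ holds if and only if $c_*>0$. After our normalization of $f$, the equation for the front reads
\[
\Phi_i''+f_i(\Phi)=\frac{c_*}{d_i}|\Phi_i'|,
\]
with the original numbers $d_i$. If $c_*\le0$, then $\Phi(x_1)$ is a supersolution. If $(S)$ held, a translate of $\ul u$ would lie below it, contrary to Lemma \ref{slide}$(ii)$.

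Let $c_*>0$. We use a correction term of the kind introduced by Fife and McLeod \cite{fm}. Choose $\phi_1\gg0$ with $f'(b)\phi_1\ll0$, and a smooth $\varphi:\R\to(0,\infty)^\ell$ equal to $\phi_1$ near $-\infty$ and to $\phi_0$ near $\infty$. Put $\Psi:=\Phi-\eta\varphi$, and let $\bar A(x)$ be the mean of $f'$ over the segment from $\Psi(x)^+$ to $\Phi(x)$. Where $\Psi_i>0$, $(f_1)$ gives
\[
\Psi_i''+f_i(\Psi^+)\ge\frac{c_*}{d_i}|\Phi_i'|-\eta\varphi_i''-\eta(\bar A\varphi)_i.
\]
For small $\eta$ we have $\varphi''=0$ and $(\bar A\varphi)_i\le-c$ outside a fixed bounded interval. In this interval $|\Phi_i'|\ge c$ by the strong maximum principle. So the right-hand side is at least $c\eta$ if $\eta$ is small.

As $x\to-\infty$, $\Phi-b$, $\Phi'$ and $\Phi''$ tend to $0$. Hence a $C^2$-small modification far to the left makes $\Psi$ equal to $b-\eta\phi_1$ on some half-line $(-\infty,-a]$ and keeps $\Psi_i''+f_i(\Psi^+)\ge0$ where $\Psi_i>0$. Note that $f_i(z)\ge0$ if $z_i=0$. By Kato's inequality, $v(x):=\Psi(|x|-a)^+$ satisfies $(S)$.
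\end{proof}

\section{Systems without ground states}\label{sec:sharp}

\begin{theorem}\label{sharp}
Let $N\ge3$ and $p>\frac N{N-2}$. There is a smooth $f$ on $D=[0,\infty)^2$ with $|f(z)|\le C(1+|z|^p)$ which satisfies $(S)$ and all of $(f_1)$--$(f_4)$ except the upper growth bound in $(f_3)$, and for which \eqref{system} with $d_1=d_2=1$ has no solution.
\end{theorem}

\begin{proof}
We modify a supercritical Hamiltonian system in a region which its solutions cannot enter. Let $a:=p-1$ and choose an integer $n>\max\{a,1\}$ such that
\begin{equation}\label{hyperbola}
\frac1{a+1}+\frac1{n+1}\le\frac{N-2}N.
\end{equation}
Then $an>1$. Put $\sigma:=\frac{a+1}{n+1}$ and $\Lambda:=\sigma^{-1/(n+1)}$, so that $\sigma<\min\{1,a\}$, $1<\sigma n<p$ and $\Lambda>1$. Let $\chi$ be smooth and increasing in $[0,\infty)$, with $\chi(t)=t^n$ for $t\le1$ and $\chi(t)=\log t$ for large $t$. We denote the unknowns by $u,v$ and consider
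\begin{equation}\label{example}
-\Delta u+u=F(u,v),\qquad-\Delta v+v=k(u),
\end{equation}
where
\[
k(u):=u^n(1+u)^{a-n},\quad F(u,v):=m(u)^n\chi\Big(\frac v{m(u)}\Big),\quad m(u):=\Lambda(1+u)^\sigma.
\]
We have $k(u)\le u^a$, $uk'(u)\ge ak(u)$ and $F(u,v)\le C(1+u)^{\sigma n}\log(2+v)$. The stated growth bound, $(f_1)$, $(f_2)$ and the remaining parts of $(f_3)$ follow. Moreover,
\begin{equation}\label{regions}
F(u,v)=v^n\ \text{ if }v\le m(u),\qquad F(u,v)\ge\Lambda^nu^{\sigma n}\ \text{ if }v\ge\Lambda u^\sigma.
\end{equation}

To check $(S)$, let $y$ be the bounded solution of $-y''+y=1_{(-1,1)}$. Choose $\eps>0$ with $y\ge2\eps$ in $[-1,1]$, and put $\varphi:=(y-\eps)^+\le1$. The pair $(t\varphi,t^\sigma\varphi)$ is a subsolution once $t\le(\eps t^\sigma)^n$ and $t^\sigma\le k(\eps t)$. Both inequalities hold for large $t$.

Now let $(u,v)$ be a nontrivial nonnegative solution of \eqref{example} which is constant or vanishes at infinity. Then $u,v>0$. We claim that $v\le w:=\Lambda u^\sigma$; this is the comparison of components known for the Lane--Emden system, see \cite{s}. If the claim fails, $v-w$ has a positive maximum. At the maximum point, the concavity of $t\mapsto t^\sigma$ and \eqref{regions} give
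\[
-\Delta w+w\ge\sigma\Lambda u^{\sigma-1}F(u,v)\ge\sigma\Lambda^{n+1}u^{\sigma(n+1)-1}=u^a\ge-\Delta v+v,
\]
which is impossible. Hence $v<m(u)$ and $F(u,v)=v^n$.

For a constant solution this means $u=v^n$ and $v=k(u)$. The Jacobian of $f$ there has the eigenvalue $-1+\sqrt{nuk'(u)/k(u)}\ge-1+\sqrt{na}>0$. So $Z=\emptyset$ and $(f_4)$ holds.

A solution which vanishes at infinity decays exponentially together with its gradient, since $f'(0)=-\mathrm{Id}$. Multiplying the equations by $v$ and $u$ we get
\[
I:=\int(\nabla u\cdot\nabla v+uv)=\int v^{n+1}=\int uk(u).
\]
Multiplying them by $x\cdot\nabla v$ and $x\cdot\nabla u$ as in \cite{m}, we get
\[
(N-2)I+2\int uv=N\int\Big(\frac{v^{n+1}}{n+1}+\int_0^uk\Big)\le N\Big(\frac1{n+1}+\frac1{a+1}\Big)I.
\]
This contradicts \eqref{hyperbola}.
\end{proof}

Condition $(f_4)$ was used only for Proposition \ref{gap}, and nothing of this kind is required for a single equation \cite{bl}. We have not been able to decide whether it is essential.

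\begin{problem}
Does Theorem \ref{main} remain true without $(f_4)$?
\end{problem}

\appendix
\section{Appendix}\label{sec:app}

Here we establish Lemma \ref{bound}. Suppose $(t_n,u_n)\in\Sigma$ and $|u_n(0)|\to\infty$, where $Q$ and $K$ may depend on $n$. Along a subsequence, $u_{n,i}(R_0)$ is bounded for $i$ in some set $I$ and tends to infinity for $i\notin I$. By \eqref{notabove}, $I\ne\emptyset$. Put
\[
h_{n,i}:=-\Delta u_{n,i}+C_0u_{n,i}\ge f_i(u_n)+C_0u_{n,i}\ge0.
\]
The kernel of $(-\Delta+C_0)^{-1}$ is bounded below on $B_{2R_0}$ by a positive constant, so $\int_{B_{R_0}}h_{n,i}\le Cu_{n,i}(R_0)$. Integrating $-\Delta u_{n,i}\le h_{n,i}$ over $B_r$, we obtain for $i\in I$
\begin{equation}\label{flux}
\int_{B_{R_0}}h_{n,i}\le C,\qquad u_{n,i}(r)\le C+C\int_r^{R_0}s^{1-N}ds\quad\text{for }0<r\le R_0.
\end{equation}
Thus, uniformly in the annulus $R_0/2\le|x|\le R_0$, the components with index in $I$ are bounded and the others tend to infinity. If $I$ were a proper subset, $(f_3)$ would give an $i\in I$ with $h_{n,i}\to\infty$ uniformly in this annulus, contrary to \eqref{flux}. So \eqref{flux} holds for all $i$.

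Let $a_n=u_{n,i}(0)$ be the largest component of $u_n(0)$, and choose $r_n$ with $u_{n,i}(r_n)=a_n/2$. For large $n$ we have $r_n<R_0$ and $a_n/2>|\psi(0)|$. Hence in $B_{r_n}$
\[
-\Delta u_{n,i}=f_i(u_n\vee t_n\psi)\le A_n:=\max\{f_i(z)^+:0\le z\le a_n\one\},
\]
and integration gives $Na_n\le A_nr_n^2$. On the other hand, \eqref{flux} yields $r_n\le Ca_n^{-1/(N-2)}$ if $N\ge3$, and $r_n\le C\e^{-ca_n}$ if $N=2$. Therefore $A_n\ge ca_n^{N/(N-2)}$ in the first case and $A_n\ge c\,\e^{ca_n}$ in the second. Both contradict $(f_3)$. \qed

\end{document}
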